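\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\push{\texttt{push}\xspace}
\def\pull{\texttt{pull}\xspace}
\def\ex{\texttt{push\&pull}\xspace}
\def\whp{w.h.p.\xspace}
\def\Build{\textsc{Build}\xspace}
\newcommand{\E}{\mathbb{E}}

\title{Locating the $\log\log n$ Barrier on Rumor Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{random phone call} model with direct addressing, a node may call either a random node or a node whose address it has learned. Avin and Els\"asser spread a rumor in this model in $O(\sqrt{\log n})$ rounds, and Haeupler and Malkhi showed that the optimal time lies between $0.99\log\log n$ and $O(\log\log n)$. We determine it up to lower-order terms. It is
\[
(1\pm o(1))\log_\lambda\log n=(2.0806\ldots\pm o(1))\log_2\log n,
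\]
where $\lambda=1.3953\ldots$ is the positive root of $\lambda^4=2\lambda+1$. Our algorithm is address-oblivious and makes $O(n)$ calls. It withstands $F\le n/2^{(\log\log n)^3}$ crashes at arbitrary times, leaving only $o(F)$ correct nodes uninformed. The matching lower bound holds for messages of any size.
\end{abstract}

\section{Introduction}
Rumor spreading asks how quickly a piece of information can travel from one node to a whole network when every node places at most one call per round. Along a call, the caller may send data (\push), request data (\pull), or do both (\ex). Such protocols need little coordination and survive failures well. They are used to maintain replicated databases \cite{Demers,KSSV} and to discover resources \cite{HLL}.

The standard setting is the \emph{random phone call model} \cite{KSSV}, in which each call goes to a uniformly random node. There the task takes $\Theta(\log n)$ rounds, and the leading constants of the basic protocols are known \cite{FG,Pittel,DK}. Avin and Els\"asser \cite{AE} added \emph{direct addressing}: a node may also call an address that it has learned. Their algorithm takes $O(\sqrt{\log n})$ rounds and $O(n(\log^{3/2}n+b\log\log n))$ bits for a rumor of $b$ bits. If $F=O(n/2^{\sqrt{\log n}})$ random nodes fail during the execution, it informs all but $O(F)$ nodes.

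Haeupler and Malkhi \cite{HM} reduced the time to $O(\log\log n)$, with $O(n)$ messages and with failures confined to the start. They also proved that $0.99\log\log n$ rounds are necessary. To our knowledge these are the best previous bounds, and they leave the leading constant open.

\subsection{Our contribution}
We determine this constant by improving both bounds. Throughout, $\log=\log_2$, and $\lambda$ is the positive root of $\lambda^4=2\lambda+1$. We write \whp for probability $1-n^{-\omega(1)}$.

\begin{theorem}\label{thm:upper}
Fix $\varepsilon>0$, and let an oblivious adversary crash $F\le n/2^{(\log\log n)^3}$ nodes other than the source, at times of its choice. The address-oblivious algorithm Push-Push-Pull (PPP) runs for at most $(1+\varepsilon)\log_\lambda\log n$ rounds, and each of its messages holds the rumor or $O(1)$ addresses. With probability
\[
1-n^{-\omega(1)}-(F/n)^{\Omega(\log\log n)}
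\]
it informs all but $o(F)$ correct nodes, using $O(n)$ calls and $O(n(b+\log n))$ bits. If $F\le n^{1-\Omega(1)}$, it informs all correct nodes \whp
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $\varepsilon>0$, and assign the addresses to the nodes at random. With probability $1-n^{-1+o(1)}$, any algorithm informs only $n^{o(1)}$ nodes in $(1-\varepsilon)\log_\lambda\log n$ rounds. This holds without failures, for \ex with messages of any size, and for algorithms that are not address-oblivious.
\end{theorem}

Theorem~\ref{thm:upper} keeps the message and bit complexity of \cite{HM} and covers the number and timing of the failures in \cite{AE}. Its error term $(F/n)^{\Omega(\log\log n)}$ is unavoidable at this speed (Section~\ref{sec:disc}). Theorem~\ref{thm:lower} more than doubles the previous lower bound.

The origin of $\lambda$ can be explained briefly. Say that an address has \emph{level} $y$ if it belongs to a random set of density $e^{-y}$, and suppose that many nodes pull an address of level $y_t$ in round $t$. A node has only one call, so a second, independent address has to be pushed to it. That address is one round older and has level $y_{t-1}$. The node now \emph{pushes} the first address to the second. The receiver collects about $e^{y_{t-1}}$ samples, so it finds addresses of level $y_t+y_{t-1}$. It \emph{pushes} one of them to another. This receiver collects about $e^{y_t}$ samples, so it finds an address of level $2y_t+y_{t-1}$, which ordinary nodes then \emph{pull}. Overlapping these steps gives
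\[
y_{t+3}=2y_t+y_{t-1},
\]
so levels grow like $\lambda^t$. The lower bound derives the same recurrence for an arbitrary algorithm, by counting the ways in which two pieces of information can first meet. Its main tool is a concentration lemma, which shows that no node is much luckier than a node planted at a random position.

\section{Preliminaries - Gossip with Direct Addressing}
There are $n$ nodes with distinct addresses of $O(\log n)$ bits. Every node knows $n$ and its own address, and one node, the \emph{source}, holds the rumor. In each synchronous round a node may call one node. The callee is either uniformly random or a node whose address has reached the caller through earlier calls. A node may be called by any number of nodes. It is \emph{informed} once the rumor has reached it along a chain of calls.

An algorithm is \emph{address-oblivious} if what a node sends in a round does not depend on its partners in that round. In our algorithm every call is a pure \push or a pure \pull, and a node gives the same answer to all pulls of a round. The lower bound allows more. Both partners may send, and an answer may depend on the caller and on its message. As in the address-oblivious case, it may not depend on other calls of the same round.

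The adversary fixes the \emph{faulty} nodes and their crash rounds in advance. A faulty node follows the algorithm before its crash round and is silent from then on. The other nodes are \emph{correct}.

Besides Chernoff bounds we use two standard facts. A function of $N$ independent variables, each of which can change it by at most $c$, deviates from its mean by $x$ or more with probability at most $2e^{-2x^2/(Nc^2)}$ \cite{McD}. Chernoff bounds for sampling with replacement remain valid for sampling without replacement \cite[Theorem 4]{Hoeffding}.

\section{Related Work}
For \push in the complete graph, the running time was found by Frieze and Grimmett \cite{FG} and sharpened by Pittel \cite{Pittel}. Karp et al.\ \cite{KSSV} showed that \pull squares the uninformed fraction in each of its last rounds, which we use twice. Doerr and Kostrygin \cite{DK} gave the expected times of the basic protocols up to additive constants.

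In general graphs, Giakkoupis \cite{Gia} bounded the time of \ex in terms of the conductance, and Censor-Hillel et al.\ \cite{CHKM} removed this dependence by non-uniform calls. Dufoulon et al.\ \cite{DMP} recently obtained fast algorithms with small messages. Calls to learned addresses were studied for resource discovery by Harchol-Balter et al.\ \cite{HLL}.

The closest works are \cite{AE} and \cite{HM}. From \cite{AE} we take the plan of building a structure of rare, well-known nodes and then spreading the rumor over it. From \cite{HM} we take the doubly exponential growth of clusters, and the idea of saving messages by keeping few nodes active. Their algorithm spends several rounds on each squaring of the cluster size, and a further $\Theta(\log\log n)$ rounds at both ends. Their lower bound rests on the observation that the graph of known addresses can at most be squared in a round. It holds even with unlimited direct calls, whereas ours exploits the limit of one call.

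Tracking the nodes that one input can affect goes back to the PRAM lower bounds of Cook et al.\ \cite{CDR}, which were made exact by Dietzfelbinger et al.\ \cite{DKR}. We also use the mass transport principle \cite{AL}, and a product argument of the kind familiar from direct product theorems for decision trees \cite{NRS}.

\section{Push-Push-Pull in $(1+\varepsilon)\log_\lambda\log n$-time}\label{sec:upper}
We describe the algorithm first and then prove Theorem~\ref{thm:upper}. Constants in this section may depend on $\varepsilon$.

\subsection{Algorithm - Rumor Spreading with Pipelined Hubs}
For an integer $k\ge1$, let $\theta>1$ solve
\begin{equation}\label{eq:theta}
\sum_{i=1}^k\left(\theta^{-3i}+\theta^{-3i-1}\right)=1 .
\end{equation}
The infinite series sums to $(1+1/\theta)/(\theta^3-1)$, so $\theta$ increases to $\lambda$ as $k\to\infty$. Fix $k$ with $\log\lambda/\log\theta\le1+\varepsilon/2$, and let $g$ be a large constant. Put $\beta_t=10^{-5(t+2)}$, $\delta_t=2\ln(1/\beta_{t+3})$ and $k_t=\min\{k,\lfloor t/3\rfloor\}$. Define
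\begin{equation}\label{eq:levels}
a_t=\sum_{i=1}^{k_t}(m_{t-3i}-\delta_{t-3i}),\qquad
y_t=\begin{cases}g,&-1\le t\le2,\\ a_t,&t\ge3,\end{cases}\qquad
m_t=a_t+y_{t-1}-\delta_t .
\end{equation}

The core of the algorithm is a procedure $\Build(t^*)$, run by a set of \emph{participants}. Each participant independently joins at most one \emph{pool}. It joins $Y_t$ with probability $e^{-y_t}$ for $-1\le t\le t^*$, and $M_t$ with probability $e^{-m_t}$ for $0\le t\le t^*-3$. Otherwise it is \emph{free}.

Some free nodes become \emph{workers}. A worker has one of four permanent jobs: it is a \emph{sender} or a \emph{carrier}, on \emph{channel} A or B. A worker of \emph{class} $t$ stores a \emph{hub} in $Y_t$ and a \emph{list} with at most one address per pool.

To start, each member of $Y_t$ with $t\le2$ pushes an offer to a random node in each of $4\lceil e^g/100\rceil$ rounds, cycling through the four jobs. A free participant accepts its first offer. It becomes a worker of class $t$ with that job, that hub and an empty list.

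The round counter is then reset, and \emph{generations} $t=0,\dots,t^*-3$ follow. They overlap, with generation $t$ occupying rounds $t$ to $t+3$.
\begin{itemize}
\item[] \textbf{Round $t$} - each sender of class $t-1$ pushes the address of its hub, tagged with its channel, to a random node.
\item[] \textbf{Round $t+1$} - each carrier of class $t$ that received exactly one such push on its own channel pushes its list to the hub named there.
\item[] \textbf{Round $t+2$} - each hub in $Y_{t-1}$ picks an address $m\in M_t$ from the lists that arrived on channel A. From the lists on channel B it keeps one address per pool of index at least $t+3$, and it pushes this new list to $m$. In the same round its workers pull the address $m$ from it.
\item[] \textbf{Round $t+3$} - each $m\in M_t$ merges the lists it received, keeping one address per pool. The workers of class $t-1$ pull the result from their $m$. They now form class $t+3$, and their hub is the entry for $Y_{t+3}$.
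\end{itemize}
All choices between addresses are uniformly random. A worker retires if one of its pulls fails, and also with probability $1/2$ on entering a new class. A worker without a hub still does its job as a carrier and then retires.

It remains to say how addresses get into the lists. A pool $Y_u$ with $u\ge3$, or a pool $M_u$, \emph{enters} in generation $u-3k_u$. In that generation its members act as carriers whose list is their own address. They use channel A if $u\le2$ and channel B otherwise. Thus a list has at most $2k$ entries, and no node has two calls in one round.

Let $S=\exp((\log\log n)^2)$. The algorithm PPP has four phases.
\begin{itemize}
\item[] \textbf{Phase 1} - all nodes run $\Build(t_1)$, where $t_1$ is least with $y_{t_1}\ge2\ln S$. The workers of class $t_1$ then call their hubs. A hub with at least $S$ callers becomes an \emph{anchor}. Its callers learn this by a pull, and they and the anchor are \emph{attached} to it.
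\item[] \textbf{Phase 2} - for $\Theta(\log\log\log n)$ pairs of rounds, every newly attached node pushes its anchor's address to two random nodes, once. Unattached recipients attach to an anchor they receive. From then until the end of Phase 3, every unattached node pulls from a random node in each round and adopts its anchor, if there is one. Phase 2 includes the first $O(1)$ of these rounds.
\item[] \textbf{Phase 3} - the nodes attached so far, except the source, run $\Build(t_2)$, where $t_2=\log_\theta\log n-O(1)$ is specified below. Meanwhile the source only pushes the rumor to a random node in each round.
\item[] \textbf{Phase 4} - to \emph{share}, informed nodes push the rumor to their anchors, and then all attached nodes pull from their anchors. The phase has four steps.
\begin{itemize}
\item[(a)] Share.
\item[(b)] Repeat $O(1)$ times: informed nodes push to random nodes, informed workers of class $t_2$ push to their hubs, and all workers of class $t_2$ pull from their hubs.
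\item[(c)] Informed nodes push to random nodes. Then share.
\item[(d)] For $\lceil\log\log\log n\rceil$ rounds, uninformed nodes pull from random nodes.
\end{itemize}
\end{itemize}

\subsection{Analysis of the Algorithm}
We begin with an outline. Lemma~\ref{lem:levels} shows that the levels grow like $\theta^t$ and that no address becomes too popular. Lemma~\ref{lem:match} analyzes the random pushes of one generation. Lemma~\ref{lem:fair} shows that faulty addresses do not crowd out correct ones. Lemma~\ref{lem:build} combines these facts into a guarantee for \Build, and Lemma~\ref{lem:anchor} treats the anchors.

\begin{lemma}\label{lem:levels}
If $g$ is large enough, then $y_t,m_t=\Theta(g\theta^t)$, with implied constants independent of $g$. There is also a constant $C_0$ such that $y_t,m_t\le C_0\theta^t$ and each address in $Y_t\cup M_t$ is used by at most $\exp(C_0\theta^t)$ workers as their hub or as their $m$.
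\end{lemma}
\begin{proof}
By linearity $m_t=g\bar m_t-e_t$, where $\bar m_t\ge1$ and $e_t\ge0$ do not depend on $g$. For $t>3k$ both sequences obey $x_t=\sum_{i=1}^k(x_{t-3i}+x_{t-3i-1})$, with an extra term $O(t)$ in the case of $e_t$. By \eqref{eq:theta} and induction, $\bar m_t=\Theta(\theta^t)$. Since $\sum_t t\theta^{-t}$ converges, $e_t=O(\theta^t)$. This gives the claim for $m_t$, and \eqref{eq:levels} gives it for $y_t$.

Let $e^{\xi_t}\ge1$ be the least bound on the number of workers that pull from one member of $M_t$. An address held by $h$ carriers of generation $t$ reaches at most $h$ hubs, hence at most $h$ members of $M_t$, hence at most $he^{\xi_t}$ workers of class $t+3$. So an address in $M_t$, or in $Y_t$ with $t\ge3$, is in at most $\exp(\sum_{i\le k_t}\xi_{t-3i})$ lists of generation $t$. A worker pulls from $m$ only if its hub received $m$ from a carrier. Therefore
\[
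\xi_t\le\sum_{i\le k_t}\xi_{t-3i}+\sum_{i\le k_{t-1}}\xi_{t-1-3i}\qquad(t\ge4),
\]
and $\xi_t=O(1)$ for $t\le3$. By \eqref{eq:theta}, $\xi_t=O(\theta^t)$.
\end{proof}

We take $g$ so large that the pool probabilities sum to at most $1/100$, that $m_t\ge\delta_t$, and that $e^{-y_{t-1}}\le\beta_{t-1}\beta_t$. Let $t_2$ be the largest integer with $C_0\theta^{t_2}\le0.1\ln n$. Then $y_{t_2}=\Omega(\log n)$ and $\beta_{t_2}=1/\log^{O(1)}n$.

Consider $\Build(t^*)$ with $t^*\le t_2$ and at least $n/2$ correct participants. We fix the pools. By Chernoff bounds, \whp a pool of probability $e^{-x}$ has at most $2ne^{-x}$ members. Its correct members number at least $ne^{-x}/4$ and form at least $40\%$ of it.

A \emph{squad} consists of four correct workers recruited by one cycle of offers of a correct hub. Its members have the four different jobs and make the same pulls, so they hold the same list until one of them retires. A squad of class $t$ is \emph{live} if none of its members has retired on or before entering that class. It is \emph{good} if it is live and has a correct hub. We call a sender \emph{matched} to a carrier if it is the only sender of their channel that pushes to this carrier in that generation.

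\begin{lemma}\label{lem:match}
Fix a generation $t$ and a channel. Let $X$ be a set of at least $\beta n$ good squads of class $t-1$, divided into at most $N$ cells. Let $C$ be a set of correct carriers of this generation and channel. Suppose that these are independent of the random pushes on the channel in round $t$, that $\beta\ge n^{-0.1}$, and that $N,|C|\ge n^{0.8}$. Then \whp at least
\[
\frac{\beta n}{100}\min\{1,\beta|C|/N\}
\]
squads of $X$ lie in cells that contain a sender matched to a carrier in $C$.
\end{lemma}
\begin{proof}
Cut the cells into groups of $s=\lceil\beta n/(2N)\rceil$ squads. Fewer than $\beta n/2$ squads are left over. Choose $C'\subseteq C$ of size $\min\{|C|,\lfloor n/(3s)\rfloor\}$, and put $p=s|C'|/n$. Then $\min\{1/4,\beta|C|/(2N)\}\le p\le1/3$.

A given sender is matched into $C'$ with probability at least $(|C'|/n)(1-1/n)^{n-1}\ge|C'|/(3n)$. Two given senders both are with probability at most $(|C'|/n)^2$. So a group contains such a sender with probability at least $p/3-p^2/2\ge p/6$.

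The expected number of these groups is at least $\beta np/(12s)=\beta|C'|/12=\Omega(n^{0.7})$. Changing one push changes their number by at most $3$. Hence \whp there are at least $\beta np/(24s)$ of them, and they contain at least $\beta np/24$ squads.
\end{proof}

\begin{lemma}\label{lem:fair}
Let $X$ be the set of good squads that pull an address of $M_t$ in round $t+2$, or the set of live squads of class $u\ge3$ with an entry for $Y_u$. W.h.p., if $|X|\ge n^{0.9}$, then this address is correct for at least a third of $X$.
\end{lemma}
\begin{proof}
Let $P^*$ consist of the members of the pool that are still running in the round in which they push as carriers. Only their addresses enter the lists, and $P^*$ contains all correct members. Before $X$ is determined, these nodes play no other part in \Build, and all choices between addresses are uniform. The distribution of the process up to that point is therefore invariant under permutations of $P^*$.

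Condition on $X$ and on its partition into sets of squads that hold the same address. The addresses of the parts are then a uniformly random selection of distinct members of $P^*$. At least $40\%$ of $P^*$ is correct, and each part has size at most $n^{0.1}$ by Lemma~\ref{lem:levels}. The Chernoff bound for sampling without replacement finishes the proof.
\end{proof}

\begin{lemma}\label{lem:build}
W.h.p., $\Build(t^*)$ makes $O(n)$ calls, and each class $t\le t^*$ has at least $\beta_tn$ good squads.
\end{lemma}
\begin{proof}
There are at most $n/5$ offers, and each pool member makes $O(1)$ further calls. A worker makes at most three calls per class, and the number of its classes is dominated by a geometric variable. This gives $O(n)$ calls \whp

In each initial class, correct hubs make at least $n/400$ cycles of offers. With probability at least $1/100$, a cycle reaches four correct free participants that get no other offer. By bounded differences, each initial class has at least $10^{-5}n\ge\beta_tn$ good squads \whp

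Consider a pool with probability $e^{-x}$ and index $u$ that enters in generation $t_0$. Let $\mu_{t_0}$ be its number of correct members. For $t=t_0+3,t_0+6,\dots,u$, let $\mu_t$ be the number of live squads of class $t$ that have an entry for it. Along with the lemma we prove, by induction over the generations, that
\begin{equation}\label{eq:mu}
\mu_t\ge n\min\Big\{3\beta_t,\ \tfrac14\exp\Big(-x+\sum_{r=t_0,\,t_0+3,\dots,\,t-3}(m_r-\delta_r)\Big)\Big\}.
\end{equation}
This holds for $t=t_0$. For $t=u$ the sum equals $a_u$. The bound is always at least $n^{0.8}$.

Consider generation $t$, and put $\beta=\beta_{t-1}$. On channel A, let $X$ be the good squads of class $t-1$, with one cell per hub, and let $N=2ne^{-y_{t-1}}$. Let $C$ be the correct carriers of channel A that hold an address of $M_t$. Since $a_t-m_t=\delta_t-y_{t-1}$, inequality \eqref{eq:mu} gives $|C|\ge N/\beta$. By Lemma~\ref{lem:match}, at least $\beta n/100$ good squads pull an address of $M_t$. By Lemma~\ref{lem:fair}, at least $\beta'n$ of them pull a correct one, where $\beta'=\beta/300$.

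On channel B, let $X$ be these squads, with one cell per member of $M_t$, and let $N=2ne^{-m_t}$. Fix a pool of index at least $t+3$ that is carried in this generation, and let $C$ be the correct carriers of channel B that hold one of its addresses. Both sets are determined by earlier generations and by channel A, so Lemma~\ref{lem:match} applies.

If a sender of a cell is matched into $C$, then an address of the pool travels to the sender's hub, from there to $m$, and from there to the whole cell. Each squad survives the retirement coins independently with probability $1/16$. Hence \whp
\[
\mu_{t+3}\ge\frac{\beta'n}{2000}\min\Big\{1,\frac{\beta'e^{m_t}\mu_t}{2n}\Big\}\ge\min\{3\beta_{t+3}n,\ e^{m_t-\delta_t}\mu_t\}.
\]
As $m_t\ge\delta_t$, this proves \eqref{eq:mu} for $t+3$. For the pool $Y_{t+3}$ the exponent in \eqref{eq:mu} is $a_{t+3}-y_{t+3}=0$, so $\mu_{t+3}\ge3\beta_{t+3}n$. By Lemma~\ref{lem:fair}, at least $\beta_{t+3}n$ of these squads are good.
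\end{proof}

A \emph{cluster} is the set of nodes attached to one anchor. It is \emph{clean} if it has no faulty node. Every cluster has at least $S$ nodes. Put $\varphi=F/n$ and $\psi=4\max\{\sqrt\varphi,n^{-1/6}\}$.

\begin{lemma}\label{lem:anchor}
W.h.p., Phase 3 has at least $n/2$ correct participants, all but $\psi n$ nodes lie in clean clusters at its end, and attaching takes $O(n)$ calls.
\end{lemma}
\begin{proof}
We have $t_1=O(\log\log\log n)$, so $\beta_{t_1}=(\log\log n)^{-O(1)}$. Hubs with fewer than $S$ callers account for at most $2ne^{-y_{t_1}}S\le2n/S$ workers. By Lemma~\ref{lem:build}, Phase 1 attaches at least $\beta_{t_1}n/2$ correct nodes.

While fewer than $n/10$ nodes are attached, each push of Phase 2 attaches a new correct node with conditional probability at least $0.8$. So \whp the number of newly attached correct nodes grows by a factor of at least $1.5$ per pair of rounds, until $n/10$ nodes are attached. Every node pushes at most twice. After that each pull succeeds with probability at least $1/11$, so there are $O(n)$ pulls \whp

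Let $x$ be the fraction of nodes that are correct and unattached. A pull fails with probability at most $x+\varphi$. Thus $x\le1/4$ by the end of Phase 2, and Phase 3 has enough participants. While $x\ge\max\{\varphi,n^{-1/6}\}$, each round reduces $x$ to at most $3x^2$ \whp So $x$ falls below this threshold within $\log\log n+O(1)$ rounds. Phase 3 is longer than that, because $\theta<\sqrt2$.

After Phase 1 each cluster has size $S^{O(1)}$, by Lemma~\ref{lem:levels}. W.h.p.\ no node receives $\log^2n$ random calls in one round, so a cluster grows by a factor of at most $\log^2n$ per round. Its final size is $\exp(O((\log\log n)^2))$. The clusters that are not clean therefore contain at most $F\exp(O((\log\log n)^2))\le n\sqrt\varphi$ nodes. Adding the unattached nodes gives at most $\psi n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The running time is $\log_\theta\log n+O(\log\log\log n)$, which is within the stated bound. The pushes of the source in Phase 3 are independent of the clusters. By Lemma~\ref{lem:anchor}, they all miss the clean clusters with probability at most
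\[
n^{-\omega(1)}+\psi^{\log\log n}\le n^{-\omega(1)}+\varphi^{\Omega(\log\log n)}.
\]
Otherwise step (a) informs at least $S$ correct nodes.

Put $\beta=\beta_{t_2}$. By Lemma~\ref{lem:build}, at least $\beta n/2$ correct workers of class $t_2$ can be divided into groups of size $s=\lceil\beta e^{y_{t_2}}/4\rceil=n^{\Omega(1)}$, each with a common correct hub. Suppose that $h\ge S$ correct nodes are informed before a repetition of step (b). Until half of the groups are hit, each of their pushes hits a new group with probability at least $\beta/4$. So \whp at least $\min\{\beta n/4,h\beta s/8\}$ correct nodes are informed after it. After $O(1)$ repetitions this number is $\beta n/4$.

The pushes of step (c) miss a given clean cluster with probability at most $e^{-S\beta/4}=n^{-\omega(1)}$. Hence all clean clusters are informed \whp In step (d), each remaining correct node misses the clean clusters with probability at most $\psi^{\log\log\log n}$, independently of the others. If $F\le n^{1-\Omega(1)}$, this is $n^{-\omega(1)}$, and all correct nodes are informed \whp If $F\ge\sqrt n$, a Chernoff bound shows that only $o(F)$ stay uninformed.

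Steps (a) to (c) take $O(n)$ calls, and step (d) takes $o(n)$. Together with Lemmas~\ref{lem:build} and~\ref{lem:anchor}, this gives $O(n)$ calls of $O(b+\log n)$ bits each.
\end{proof}

\section{No Algorithm in $(1-\varepsilon)\log_\lambda\log n$-time}\label{sec:lower}
We now prove Theorem~\ref{thm:lower}. The notation of this section is independent of Section~\ref{sec:upper}. Put $\ell=\log n$ and $T=\lfloor(1-\varepsilon)\log_\lambda\ell\rfloor$, so that $2^T\le\ell^{2.1}$. Fix $\theta\in(\lambda,\sqrt2)$ with $\theta^T\le\ell^{1-\varepsilon/2}$, and define $\eta\in(0,0.02)$ by $2\theta+1=(1-4\eta)\theta^4$. Let
\[
d=\ell^2,\qquad \Delta=\lceil e^{(\log\ell)^2}\rceil,\qquad g_t=(\log\ell)^4\theta^t,\qquad h_t=(1-2\eta)g_t .
\]
Note that $g_T=o(\log n)$.

\subsection{Model - Gossip on a Random Tree}
We first strengthen the algorithm. Every node draws a Poisson($d$) number of outgoing edges. Each edge gets a uniformly random endpoint and a uniformly random mark in $\{1,\dots,n^3\}$. A node makes its $i$th random call along its outgoing edge with the $i$th smallest mark. With probability $1-O(1/n)$, every node has at least $T$ outgoing edges and their marks are distinct. The construction then reproduces the random calls.

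The \emph{label} of a node consists of its address, its finitely many coin flips, and a bit that says whether it is the source. Each node also has a \emph{name}, which serves only as a pointer to it. Its \emph{view} at time $0$ consists of its name, its label, and its incident edges with their orientations, marks and endpoint names. Its view at time $t$ consists of its own view at time $t-1$ and those of its \emph{partners} in round $t$, that is, its callee and its callers.

A \emph{rule} maps each view to a name occurring in it, the node to be called next, and it commutes with renaming. A node's own name stands for no call. The state of a node under any algorithm is a function of its view, so every algorithm defines a rule. On views that cannot occur in the real network, we let it make no call. Fix such a rule.

Let $c_t(v)$ be the callee of $v$ in round $t$. Let $A_t(v)$ be the set of nodes that $v$ \emph{knows} at time $t$, meaning that their names occur in its view. Let $B_t(u)=\{v:u\in A_t(v)\}$. All informed nodes lie in $B_t(\text{source})$. The graph $K_t$ joins $u$ and $v$ if one of them knows the other at time $t$. Neighbors in $K_{t+1}$ are at distance at most $2$ in $K_t$.

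Until the last step of the proof we run the rule on a Galton--Watson tree with root $o$ and offspring distribution Poisson($2d$). Orientations, marks and labels are independent. Addresses are uniform, the source bit is set with probability $1/n$, and names are uniform in $[0,1]$. By induction, $A_t(v)$ is a subtree containing $v$. The tree satisfies the \emph{mass transport principle} \cite{AL}: for every nonnegative isomorphism-invariant function $f$ of the tree and two of its vertices,
\[
\E\sum_vf(o,v)=\E\sum_vf(v,o).
\]

Everything we consider takes place within distance $O(2^T)$ of $o$, hence in the ball $Q$ of radius $\ell^3$. The $r$th level of the tree has $L^2$-norm at most $(2d+1)^r$, so $\E|Q|^2\le e^{\ell^4}$. Suppose that a property of a vertex fails at $o$ with probability $p$. By mass transport and Cauchy--Schwarz, it fails somewhere in $Q$ with probability at most $e^{\ell^4}\sqrt p$. Likewise, an event of probability $p$ contributes at most $e^{\ell^4}\sqrt p$ to the mean of a variable bounded by $|Q|$.

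We say that a property holds \emph{typically} if it fails with probability at most $\exp(-\Delta/\ell^{O(1)})$. For example, degrees are typically at most $\Delta$. Our induction has $T=O(\log\ell)$ steps. Each step introduces errors of at most $e^{-\Delta}$ and takes $O(1)$ square roots as above, so all errors keep the stated form. We may therefore use typical properties throughout $Q$, and in expectations at an additive cost of $o(1)$.

\paragraph{Intruders.}
An \emph{intruder} at $x$ is joined to $x$ by an extra edge and stands for an arbitrary network behind that edge. It has an unlimited supply of names, and at time $0$ it knows only $x$ among the vertices of the tree. In each round it first sees the calls made to its names. It then places its own calls and sees the answers, and finally it answers the calls it received. It follows a deterministic strategy and may send arbitrary views made from its own names and names it has seen. It is \emph{legal} if in every round $t$
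\begin{itemize}
\item it calls only vertices that it knew at time $t-1$,
\item it makes at most $e^{g_{t-1}}$ calls, and
\item at most $2e^{g_{t-2}}$ of these go to vertices that it first learned of in round $t-1$.
\end{itemize}

The symbols $c_t,A_t,B_t,K_t$ always refer to the \emph{plain} execution, without an intruder. The \emph{team} $I_t=I_t^\sigma(x)$ of a legal intruder $\sigma$ at $x$ is defined as follows. Let $I_0=\{x\}$. Let $P_t$ be the set of vertices called in round $t$ by $\sigma$, or by a vertex of $I_{t-1}$ in either the plain or the intruded execution. Put
\[
J_t=I_{t-1}\cup P_t,\qquad D_t=\{v\notin J_t:c_t(v)\in I_{t-1}\},\qquad I_t=J_t\cup D_t .
\]
A vertex outside $I_t$ has the same partners in round $t$ in both executions, and none of them is in $I_{t-1}$. By induction, it has its plain view at time $t$. Finally, let
\[
\Lambda^\sigma_t(w)=|\{x:w\in I^\sigma_t(x)\}|,\qquad Z_t^\sigma(w)=\{x:I^\sigma_t(x)\cap B_t(w)\ne\emptyset\}.
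\]

\subsection{Analysis of the Lower Bound}
Lemma~\ref{lem:know} says that a team can call $w$ only after meeting $B_t(w)$. Lemma~\ref{lem:cut} shows that, seen from a subtree, the rest of the tree is a legal intruder. Lemma~\ref{lem:explore} lets us explore the tree locally. Lemma~\ref{lem:conc} then turns bounds on expectations for intruders into bounds that hold at every vertex. The recurrence appears in Lemma~\ref{lem:main}.

\begin{lemma}\label{lem:know}
If $x\notin Z_t^\sigma(w)$, then at time $t$ of the intruded execution $w$ is known exactly to the vertices of $B_t(w)$, and not to $\sigma$. In particular, $w\notin P_{t+1}$.
\end{lemma}
\begin{proof}
This is clear for $t=0$. For $t>0$, the vertices of $B_t(w)$ lie outside $I_t$ and so have their plain views. By induction, anyone who knows $w$ at time $t$ belongs to $B_{t-1}(w)$ or is a partner in round $t$ of some $p\in B_{t-1}(w)$. As $p\notin I_t$, its partners are its plain ones, and these lie in $B_t(w)$.
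\end{proof}

It follows that every vertex of $I_{t+1}$ is equal or adjacent in $K_t$ to a vertex of $I_t$. Hence, for $s\le t$,
\begin{equation}\label{eq:radius}
I_t^\sigma(w),\ B_t(w)\text{ and }Z_t^\sigma(w)\text{ lie within distance }s+2^{t-s+1}\text{ of }w\text{ in }K_s .
\end{equation}

An \emph{arm} is a component $H$ left by deleting an edge $zz'$. Its root is the endpoint $z\in H$. The rest of the tree acts on $H$ as an intruder $\tau$ at $z$.

\begin{lemma}\label{lem:cut}
If $|B_r(z)|,|B_r(z')|\le e^{g_r}$ for all $r<t$, then $\tau$ acts legally in rounds $1,\dots,t$. In that case, for $w\notin H$ and legal $\sigma$,
\[
B_t(w)\cap H\subseteq I_t^\tau(z),\qquad
Z_t^\sigma(w)\cap H\subseteq\{x\in H:I_t^\sigma(x)\cap I_t^\tau(z)\ne\emptyset\},
\]
where the teams on the right are computed in $H$ alone.
\end{lemma}
\begin{proof}
Known sets are subtrees. So an outside vertex that calls into $H$ knows $z$, and a vertex of $H$ that calls out knows $z'$. Thus $\tau$ makes at most $|B_{r-1}(z)|$ calls in round $r$. A name that $\tau$ first sees in round $r-1$ is known at time $r-1$ only to outside vertices that had a partner in $H$ in that round. There are at most $|B_{r-2}(z)|+|B_{r-2}(z')|$ of these. This proves legality.

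A vertex of $H\setminus I_t^\tau$ has the view it would have in $H$ alone, so it does not know $w$. This is the first inclusion.

For the second, suppose that $I_t^\sigma=I_t^\sigma(x)$ and $I_t^\tau$ are disjoint, and run $H$ with both intruders. We claim that at each time $r\le t$:
\begin{itemize}
\item $\sigma$ and the vertices of $I_r^\sigma$ have seen the same as with $\sigma$ alone;
\item $\tau$ and the vertices of $I_r^\tau$ have seen the same as with $\tau$ alone;
\item all other vertices have the views they have in $H$ alone.
\end{itemize}
Assume this for $r-1$. Then neither intruder knows a name of the other, and everyone makes the same calls in round $r$ as in the execution assigned to it by the claim. Let $v\in I_r^\sigma$. Since $v\notin I_r^\tau$, it is called neither by $\tau$ nor from $I_{r-1}^\tau$, whether $\tau$ is present or not. Its callee is its plain callee in $H$, a vertex of $P_r^\sigma$, or $\sigma$, and so is not in $I_{r-1}^\tau$ either. Hence $v$ has the same partners as with $\sigma$ alone, and they show the same views. The same reasoning applies to $\sigma$ itself, to $\tau$ and its team, and to the remaining vertices. This proves the claim.

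In the absence of $\sigma$, the vertices of $I_t^\sigma$ have the same partners in the whole tree as in $H$, because they lie outside $I_t^\tau$. Together with the claim, this shows that the team of $\sigma$ in the whole tree is built from the same calls and equals $I_t^\sigma$. By the first inclusion it misses $B_t(w)$.
\end{proof}

To \emph{inspect} a vertex is to reveal its label and its incident edges.

\begin{lemma}\label{lem:explore}
There is a procedure $\mathcal E_s(v)$, valid in every multigraph, that finds $B_s(v)$ and the view of $v$ at time $s$. It inspects only $v$ and neighbors of vertices inspected earlier. The procedure $\mathcal E_{s+1}(v)$ inspects every vertex within distance $2$ of $v$ in $K_s$.

Suppose that all vertices within distance $2^{s+3}$ of $v$ have degree at most $\Delta$ and satisfy $|B_r|\le e^{g_r}$ for $r\le s$. Then $\mathcal E_{s+1}(v)$ inspects at most $e^{Cg_s}$ vertices, even counting their neighbors, where $C$ depends only on $\theta$.
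\end{lemma}
\begin{proof}
The procedure $\mathcal E_0(v)$ inspects $v$. The procedure $\mathcal E_{s+1}(v)$ runs $\mathcal E_s$ on $v$, then on its neighbors in $K_s$, and then on theirs. Every caller of a vertex $u$ in round $s+1$ lies in $B_s(u)$. So this reveals all partners in round $s+1$ of the vertices of $B_s(v)$, which determines $B_{s+1}(v)$ and the new view of $v$.

We have $|A_0|\le\Delta+1$ and $|A_{r+1}(u)|\le(|B_r(u)|+1)\max|A_r|$, where the maximum is over $u$ and its partners. Since $g_r$ grows geometrically, the degrees in $K_r$ are $e^{O(g_r)}$. The number of inspected vertices is at most $\prod_{r\le s}e^{O(g_r)}=e^{O(g_s)}$.
\end{proof}

Fix a constant $j\ge1$ with $2C\theta^{-j}\le\eta/2$. Let $\Sigma_t$ and $\Gamma_t$ be the suprema, over legal intruders $\sigma$ and $\tau$, of
\[
\E|I_t^\tau(o)|\qquad\text{and}\qquad \E|\{x:I_t^\sigma(x)\cap I_t^\tau(o)\ne\emptyset\}|,
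\]
respectively. Both are at least $1$.

\begin{lemma}\label{lem:conc}
Let $j\le t\le T$, and suppose that typically $|B_r(o)|\le e^{g_r}$ for all $r<t$. Then typically $|B_t(o)|\le\Sigma_te^{\eta g_t}$. For each legal $\sigma$, typically $|Z_t^\sigma(o)|\le\Gamma_te^{\eta g_t}$.
\end{lemma}
\begin{proof}
Let $(X,\mu)$ be $(B_t(o),\Sigma_t)$ or $(Z_t^\sigma(o),\Gamma_t)$. For an arm $H$, let $X_H$ be the corresponding right-hand side in Lemma~\ref{lem:cut}. Put $s=t-j$ and $m=e^{Cg_s}$. Call $H$ \emph{heavy} if the rest of the tree acts legally on it up to round $t$ and $|X_H|\ge3\mu m$.

Let $R(y)$ be the subtree inspected by $\mathcal E_{s+1}(y)$. The \emph{arms of $y$} are the components of the complement of $R(y)$. Typically $|R(y)|\le m$, and $y$ has at most $m$ arms.

\emph{Step 1: typically, a vertex has fewer than $\Delta$ heavy arms.}
Condition on the outcome of $\mathcal E_{s+1}(o)$, with at most $m$ arms. These arms are independent copies of the Galton--Watson tree. Select $\Delta$ of them and condition on all the others.

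Regard each selected arm as a game with hidden content. The player acts as an intruder at the root, and wins if its moves are legal and $|X_H|\ge3\mu m$. By Markov's inequality, no strategy wins with probability more than $1/(3m)$.\footnote{The rule and the exploration do not depend on the values of the names. We may thus replace names by integers in order of first appearance, breaking ties by value. Then all moves and answers range over countable sets.}

The execution on the whole tree is one joint strategy for these games. In each round it first collects the calls leaving the selected arms. It then delivers the calls entering them and collects the answers, and finally it delivers the answers to their calls. This is the order of moves allowed to an intruder.

Let $V_i$ be the supremum, over all ways to continue game $i$, of the probability of winning it given its own history. Each move is a function of the joint history. Each answer is a function of one arm's content and history. So, given the joint history, the contents are independent, each conditioned on its own history only. A move in game $i$ does not increase $V_i$ in expectation and does not change the other values. Hence $\prod_iV_i$ is a supermartingale, and at the end it equals the conditional probability that all games are won.

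All selected arms are therefore heavy with probability at most $(3m)^{-\Delta}$. There are at most $m^\Delta$ selections, so the total error is at most $3^{-\Delta}$.

\emph{Step 2: few heavy arms imply that $X$ is small.}
Assume that the typical properties above hold throughout $Q$. Let $W(y)$ be the number of elements of $X$ in the subtree of descendants of $y$, including $y$. This subtree is covered by $R(y)$ and by the arms of $y$ that lie below $y$. These arms do not contain $o$. By Lemma~\ref{lem:cut}, each of them that is not heavy contains fewer than $3\mu m$ elements of $X$. Thus
\begin{equation}\label{eq:W}
W(y)\le m+3\mu m^2+\Delta\max_{y'}W(y'),
\end{equation}
where $y'$ ranges over the roots of the arms of $y$ below $y$.

Consider a chain $o=y_0,y_1,\dots,y_i$ produced by iterating \eqref{eq:W}. Suppose that $v$ knows $v'$ at time $s$ and that the tree path between them contains $y_a$. Since $A_s(v)$ is a subtree, $v$ knows this whole path. The path then lies within distance $2$ of $y_a$ in $K_s$, hence in $R(y_a)$, and so it contains no later vertex of the chain. Thus an edge of $K_s$ spans at most one chain vertex, and every descendant of $y_i$ is at distance at least $i$ from $o$ in $K_s$.

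By \eqref{eq:radius}, the recursion ends after $L=s+2^{j+1}+1=O(\log\ell)$ steps. Since $\Delta^L=e^{o(g_0)}$, we obtain
\[
|X|\le2\Delta^L(m+3\mu m^2)\le\mu e^{2Cg_s+o(g_0)}\le\mu e^{\eta g_t}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:main}
For $t\le T$ we have $\Sigma_t\le3e^{h_t}$ and $\Gamma_t\le e^{(1-3\eta)g_{t+2}}$. For each legal $\sigma$, typically
\[
|B_t(o)|\le e^{g_t},\qquad \Lambda_t^\sigma(o)\le2e^{h_{t+1}},\qquad |Z_t^\sigma(o)|\le e^{h_{t+2}} .
\]
\end{lemma}
\begin{proof}
For $t\le j+2$, all the sets lie in a ball of constant radius by \eqref{eq:radius}. Their sizes are $\Delta^{O(1)}=e^{o(g_0)}$, both typically and in expectation. Let $t>j+2$, and assume the lemma for all earlier times.

By Lemma~\ref{lem:know}, $w\in J_t(x)$ implies $x\in Z_{t-1}(w)$. So typically
\[
\Lambda_t(w)\le|Z_{t-1}(w)|+\Lambda_{t-1}(c_t(w))\le e^{h_{t+1}}+2e^{h_t}\le2e^{h_{t+1}}.
\]
Next, $|J_t|\le3|I_{t-1}|+e^{g_{t-1}}$, so $\E|J_t(o)|\le10e^{g_{t-1}}$. Mass transport gives
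\[
\E|D_t(o)|\le\E\Lambda_{t-1}(c_t(o))\le2e^{h_t}+o(1).
\]
Since $1/\theta<1-2\eta$, it follows that $\Sigma_t\le3e^{h_t}$. By Lemma~\ref{lem:conc}, typically $|B_t(o)|\le e^{g_t}$.

To bound $\Gamma_t$ we split $P_t$. Let $P'_t$ consist of the vertices called in round $t$ by a vertex of $D_{t-1}$, in either execution, or called by the intruder and already known to it at time $t-2$. Let $P''_t=P_t\setminus P'_t$. By legality, $|P''_t|\le2|J_{t-1}|+2e^{g_{t-2}}$, so $\E|P''_t(o)|=O(e^{g_{t-2}})$.

For a family of sets $U(x)$, call $|\{x:w\in U(x)\}|$ its \emph{load} at $w$. We bound the load of $P'_t$. Suppose that $w\in P'_t(x)$ and $x\notin Z_{t-2}(w)$. By Lemma~\ref{lem:know}, at time $t-2$ the name $w$ is known exactly to $B_{t-2}(w)$ in both executions. So the call to $w$ comes from some $p\in D_{t-1}(x)$.

This vertex $p$ has its plain partners in round $t-1$. Its callee lies in $I_{t-2}(x)$ and so does not know $w$ at time $t-2$. Hence $p$ belongs to $B_{t-2}(w)$ or is called from that set in round $t-1$. This leaves at most $2|B_{t-2}(w)|$ candidates for $p$, independent of $x$. Each candidate accounts for at most $\Lambda_{t-2}(c_{t-1}(p))$ values of $x$. The load of $P'_t$ is therefore typically at most
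\[
e^{g_t}+2e^{g_{t-2}}\cdot2e^{g_{t-1}}\le5e^{g_{t-1}+g_{t-2}},
\]
where we used $\theta^2<\theta+1$.

For two families $U$ and $V$, the quantity $\E|\{x:U(x)\cap V(o)\ne\emptyset\}|$ is symmetric in $U$ and $V$ by mass transport. Up to $o(1)$, it is at most the typical load bound of $U$ times $\E|V(o)|$.

Now suppose that two teams are disjoint at time $t-1$ and share a vertex $w$ at time $t$. Then $w$ is not in both sets $D_t$, since otherwise $c_t(w)$ would be in both teams at time $t-1$. So, after possibly exchanging the teams, $w$ lies in the set $U$ of one and the set $V$ of the other for some row of this table.
\[
\begin{array}{l|l|l|l|l}
U&V&\text{load of }U&\E|V(o)|&\text{total exponent}\\ \hline
I_{t-1}\cup D_t&J_t&O(e^{g_t})&O(e^{g_{t-1}})&(\theta^2+\theta)g_{t-2}\\
P'_t&P_t&O(e^{g_{t-1}+g_{t-2}})&O(e^{g_{t-1}})&(2\theta+1)g_{t-2}\\
P''_t&P''_t&O(e^{g_{t+1}})&O(e^{g_{t-2}})&(\theta^3+1)g_{t-2}
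\end{array}
\]
The load in the first row is at most $\Lambda_{t-1}(w)+\Lambda_{t-1}(c_t(w))$, and the load in the last row is at most $\Lambda_t(w)$. As $\theta<\sqrt2$, the middle exponent is the largest. It equals $(1-4\eta)g_{t+2}$. Therefore
\[
\Gamma_t\le\Gamma_{t-1}+O\big(e^{(1-4\eta)g_{t+2}}\big)\le e^{(1-3\eta)g_{t+2}}.
\]
By Lemma~\ref{lem:conc}, typically $|Z_t^\sigma(o)|\le\Gamma_te^{\eta g_t}\le e^{h_{t+2}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:explore} and~\ref{lem:main}, typically $|B_T(o)|\le e^{g_T}=n^{o(1)}$, and $\mathcal E_T(o)$ sees only $n^{o(1)}$ vertices. This remains true when we condition on $o$ being a source, which multiplies the error by at most $n$.

Run $\mathcal E_T$ from the source of the real network, and couple it with this run on the tree. In the real multigraph, the numbers of edges between ordered pairs of nodes are independent Poisson($d/n$) variables. After $n^{o(1)}$ inspections, the number of edges from the next vertex to uninspected vertices is Poisson with mean $2d(1-n^{-1+o(1)})$, and their endpoints are uniform.

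So each inspection can be coupled with one in the tree, except with probability $n^{-1+o(1)}$. This error covers the difference between the Poisson means, an edge to a vertex already seen, a repeated address, and a second source in the tree. There are $n^{o(1)}$ inspections. With probability $1-n^{-1+o(1)}$ the two runs agree, and then at most $n^{o(1)}$ nodes are informed after $T$ rounds.
\end{proof}

\section{Discussion - Failures and Lower-order Terms}\label{sec:disc}
The success probability in Theorem~\ref{thm:upper} has the best possible form. Let $F\ge1$ nodes crash at the start of any algorithm with $T$ rounds. With probability at least $(F/n)^Te^{-O(T)}$, all random calls of the source hit crashed nodes and no random call hits the source. The rumor then never leaves it. For $T=O(\log\log n)$ and $F\le n/2$, this probability is $(F/n)^{O(\log\log n)}$. In particular, at $F=n/2^{\sqrt{\log n}}$, no algorithm of this speed can have the polynomially small error probability of the slower algorithm in \cite{AE}.

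Haeupler and Malkhi \cite{HM} allow more failures than we do, provided that all of them occur at the start. We have not determined whether the optimal constant can be kept when a constant fraction of the nodes crash during the execution. The second-order term of the running time also remains open. For a fixed list length, PPP needs $\log_\theta\log n+O(\log\log\log n)$ rounds with $\theta$ slightly below $\lambda$, while the lower bound loses $o(\log\log n)$ rounds.

\end{document}
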